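\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}}
\newcommand{\cn}{\mathbb{C}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\uZ}{\underline{Z}}
\newcommand{\oZ}{\overline{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
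\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\jet}{jet}

\begin{document}

\title[KMS states and arbitrary overlaps]{KMS states on C*-algebras associated with self-similar sets with arbitrary overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a contractive iterated function system with attractor $K$. We consider generalized gauge actions on its Kajiwara-Watatani algebra $\CO_\Gamma$ and on the Toeplitz extension $\CT_\Gamma$. With no condition on the overlaps, we determine the inverse temperatures at which KMS states exist and give a variational formula for the smallest one, $\beta_c$. For Dini-continuous potentials, we prove that the KMS state at $\beta_c$ is unique, and that above $\beta_c$ the extreme KMS states are parametrized by $K$ for $\CT_\Gamma$ and by the branch set for $\CO_\Gamma$, in each of the following cases: the escape condition holds; the maps are injective and the finite branch condition holds; the maps are analytic with invertible derivatives; there is a finite Markov partition; a series measuring the weight of the branch set converges. This description is false in general, even for the gauge action and $C^\infty$ diffeomorphisms of the plane with at most two branch points.
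\end{abstract}

\maketitle

\section{Introduction}

A finite family of contractions $\Gamma=(\gamma_1,\ldots,\gamma_d)$ determines a self-similar set $K$, to which Kajiwara and Watatani \cite{KW} attached a Cuntz-Pimsner algebra $\CO_\Gamma$. The algebra is sensitive to the set $C$ of points at which two of the maps agree. When $C$ is finite and orbits can escape from it, Izumi, Kajiwara and Watatani \cite{IKW} showed that the gauge action has a phase transition at $\log d$.

Under the same two hypotheses, de Castro \cite{dC} treated generalized gauge actions with Dini-continuous potentials, both on $\CO_\Gamma$ and on its Toeplitz extension $\CT_\Gamma$. He found a critical inverse temperature, determined by a Ruelle operator, and three regimes. Below it there are no KMS states. At it there is exactly one. Above it the extreme KMS states correspond to the points of $K$ for $\CT_\Gamma$ and to the branched points for $\CO_\Gamma$. We call such a phase transition \emph{standard}. For the gauge action on $\CO_\Gamma$, the open set condition was treated in \cite{Mam}. Recently Mampusti, Mundey and Seaton \cite{MMS} obtained the three regimes for the gauge action on $\CO_\Gamma$ when the maps are injective and admit a finite Markov partition. This allows $C$ to have interior, and the critical value can then be smaller than $\log d$. They call the measure giving the critical state the intrinsic Hutchinson measure.

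Our first goal is to find what is true for every contractive system and every continuous potential greater than one. We show that $\CT_\Gamma$ has KMS states exactly on a half-line $[\beta_c,\infty]$. The same holds for $\CO_\Gamma$, unless the branch set is empty, in which case $\beta_c$ is the only inverse temperature. The number $\beta_c$ is given by a variational principle in which entropy is corrected by the branch index (see Theorem~\ref{thm:main}).

Our second goal is to decide whether the phase transition is always standard for Dini-continuous potentials. We give a necessary and sufficient condition for the conclusion of \cite{dC} to hold. It shows that the finite branch condition can be deleted from that theorem and that, for injective maps, the escape condition can be deleted instead. Neither is needed for analytic maps with invertible derivatives: for them the phase transition is always standard. This covers all systems of contracting similarities or invertible affine contractions, whatever their overlaps. For large overlaps we give a summability criterion. It extends the classification of \cite{MMS} to generalized gauge actions and to $\CT_\Gamma$, and it also applies to systems without a finite Markov partition (see Theorem~\ref{thm:main} and Example~\ref{ex:interval}).

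For general systems the answer is negative, and ``analytic'' cannot be replaced by ``$C^\infty$''. In Example~\ref{ex:none}, $\CO_\Gamma$ has two extreme KMS states at $\beta_c$ and no intrinsic Hutchinson measure exists. In Example~\ref{ex:many} there is such a measure for every eigenvalue in an interval. We do not classify the KMS states of infinite type in these non-standard situations.

All results rest on the description of KMS states by Laca and Neshveyev \cite{LN}. The two growth rates that we use have counterparts in Kakariadis' work on correspondences of finite rank \cite{Kak}, a class that excludes ours as soon as there is a branch point. The summability criterion is modelled on the small boundary pressure condition of \cite{BPS}. Our thin sets are a symbolic form of mean porosity \cite{KR}, and for hyperplanes the resulting decay is familiar from \cite{KLW}. Example~\ref{ex:none} adapts Hofbauer's renewal construction \cite{Hof}.

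Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:action} we define the action for arbitrary overlaps and introduce its partition functions. Section~\ref{sec:KMS} deals with the existence of KMS states. In Section~\ref{sec:phase} we study the phase transition, state the main theorem and give the examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Iterated function systems}

Throughout, $K$ is a compact metric space with more than one point, and $\Gamma=(\gamma_1,\ldots,\gamma_d)$ is a family of contractions of $K$ with $K=\bigcup_j\gamma_j(K)$. The maps need not be injective or distinct.

For a word $u=u_1\cdots u_n$ in the letters $1,\ldots,d$, we write $|u|=n$ and $\gamma_u=\gamma_{u_1}\circ\cdots\circ\gamma_{u_n}$. The empty word gives the identity. The sets $\gamma_u(K)$ with $|u|=n$ cover $K$, and their diameters tend to zero uniformly. Hence every non-empty open set contains some $\gamma_u(K)$. In particular, every orbit $O(y)=\{\gamma_u(y): u\text{ a word}\}$ is dense, and there are two words of the same length whose images of $K$ are disjoint.

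Let $T$ be the shift on $\Sigma_d=\{1,\ldots,d\}^{\nn}$ and let $\pi:\Sigma_d\to K$ be the code map, so that $\pi(j\omega)=\gamma_j(\pi\omega)$. We write $\omega|_n$ for the first $n$ letters of a sequence or word $\omega$. Put
\[
C_{ij}=\{y\in K:\gamma_i(y)=\gamma_j(y)\},\qquad C=\bigcup_{i\neq j}C_{ij},\qquad e_j(y)=\#\{i:y\in C_{ij}\}.
\]
The sets $C_{ij}$ are closed, so each $e_j:K\to\{1,\ldots,d\}$ is upper semicontinuous.

\begin{definition}
The system satisfies the \emph{finite branch condition} if $C$ is finite. It satisfies the \emph{escape condition} if every orbit contains a point $y$ with $O(y)\cap C=\emptyset$. A \emph{finite Markov partition} (cf.\ \cite{MMS}) is a finite Borel partition of $K$ such that each $C_{ij}$ is a union of members and each $\gamma_j$ maps every member into a member.
\end{definition}

If there is a finite Markov partition, then there are only finitely many different sets $\gamma_u^{-1}(C_{ij})$. This is the only property of such partitions that we use. The open set condition, with a non-empty open set $U\subseteq K$, implies the escape condition, because every orbit enters $U$, stays there, and $U\cap C=\emptyset$.

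\begin{definition}
The system is \emph{analytic} if $K\subseteq\cn^r$ and each $\gamma_j$ extends to a holomorphic map on a neighbourhood of $K$ whose derivative at every point of $K$ is invertible and has norm less than one, for some fixed norm on $\cn^r$.
\end{definition}

Real-analytic maps near $K\subseteq\rn^r$ with the same property are included. Indeed, they extend holomorphically, and the complex norm $\|x+iy\|=\sup_t\|x\cos t-y\sin t\|$ preserves the norms of real matrices.

\subsection{Kajiwara-Watatani algebras}

Let $\CG=\{(\gamma_j(y),y):y\in K,\ 1\le j\le d\}$. The space $X=C(\CG)$ is a C*-correspondence over $A=C(K)$ with
\[
(a\xi b)(x,y)=a(x)\xi(x,y)b(y),\qquad \langle\xi,\eta\rangle(y)=\sum_{j=1}^d\overline{\xi(\gamma_j(y),y)}\,\eta(\gamma_j(y),y).
\]
Its Cuntz-Pimsner algebra is $\CO_\Gamma$ and its Toeplitz algebra is $\CT_\Gamma$ \cite{KW,dC}. Let $J_X$ be the ideal of elements of $A$ that act on the left as compact operators.

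\begin{definition}
The \emph{branch index} is the function $e$ on $\CG$ given by $e(\gamma_j(y),y)=e_j(y)$. The \emph{branch set} $B$ is the set of $x\in K$ such that $e$ is discontinuous at some point $(x,y)\in\CG$.
\end{definition}

\begin{lemma}[{\cite[Section 4]{IKW}, \cite[Corollary 3.12]{MT}}]\label{lem:ideal}
The set $B$ is closed and $J_X=\{a\in A: a|_B=0\}$.
\end{lemma}

If $C$ has empty interior, then $e$ is discontinuous exactly where $e\geq2$, so $B$ is the set of branched points of \cite{dC}. This is the case under the escape condition, since orbits are dense. In general $B$ is smaller, as pointed out in \cite{MMS}.

\subsection{KMS states on Cuntz-Pimsner algebras}

Let $D$ be a positive invertible adjointable operator on $X$ that commutes with the left action. Let $\sigma$ be the action of $\rn$ on $\CT_\Gamma$ and $\CO_\Gamma$ that fixes $A$ and acts on $X$ by $\exp(itD)$. Choose a countable basis $(\xi_i)$ of $X$, so that $\xi=\sum_i\xi_i\langle\xi_i,\xi\rangle$ for all $\xi$. For a finite positive measure $\tau$ on $K$ and $a\in A_+$, put
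\[
\CF_\beta\tau(a)=\Tr_\tau(a\exp(-\beta D))=\sum_i\tau\big(\langle\xi_i,a\exp(-\beta D)\xi_i\rangle\big),\qquad \CF_\infty=0.
\]
KMS states at $\beta=\infty$ are understood to be ground states.

\begin{theorem}[{\cite[Theorems 2.1, 2.2 and 2.5]{LN}}]\label{thm:LN}
Let $\beta\in(0,\infty]$. Restriction to $A$ is an affine bijection from the $(\sigma,\beta)$-KMS states on $\CT_\Gamma$ onto the probability measures $\tau$ with $\CF_\beta\tau\le\tau$. The state factors through $\CO_\Gamma$ if and only if $\tau-\CF_\beta\tau$ vanishes on $J_X$.
\end{theorem}

We identify a KMS state with its measure $\tau$, and put $\tau_0=\tau-\CF_\beta\tau$. The state is of \emph{infinite type} if $\tau_0=0$, and of \emph{finite type} if $\tau=\sum_{n\geq0}\CF_\beta^n\tau_0$. Every KMS state is uniquely a convex combination of a state of each type \cite[Proposition 2.4]{LN}.

\section{The generalized gauge action}\label{sec:action}

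Fix continuous functions $h_1,\ldots,h_d:K\to(1,\infty)$ that are \emph{compatible}, meaning that $h_i(\gamma_i(y))=h_j(\gamma_j(y))$ for $y\in C_{ij}$. This is implied by the compatibility condition of \cite{dC}. The formula $h(\gamma_j(y),y)=h_j(\gamma_j(y))$ defines a function on $\CG$. It is continuous because it is continuous on each of $d$ closed sets that cover $\CG$. Let $D$ be multiplication by $\log h$. The resulting $\sigma$ is the \emph{generalized gauge action} given by $H=(h_1,\ldots,h_d)$. The gauge action is the case $\log h=1$.

For $\beta\in[0,\infty)$ and a bounded Borel function $a$, define
\[
w_j(y)=\frac{h_j(\gamma_j(y))^{-\beta}}{e_j(y)},\qquad
\CS_\beta a(y)=\sum_{j=1}^dw_j(y)a(\gamma_j(y))=\sum_{x:(x,y)\in\CG}h(x,y)^{-\beta}a(x),
\]
and put $\CS_\infty=0$. The weights $w_j$ are lower semicontinuous and bounded away from zero. The first part of the next lemma is the weighted form of \cite[Theorem 4.2]{IKW}, stated in \cite{dC} under the finite branch condition.

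\begin{lemma}\label{lem:trace}
We have $\CF_\beta\tau(a)=\int\CS_\beta a\,d\tau$. If $a\in A_+$, then $\CS_\beta a$ is lower semicontinuous. If $a\in J_X$, then $\CS_\beta a$ is continuous.
\end{lemma}

\begin{proof}
Fix $y$. Restriction to the finite set $\{x:(x,y)\in\CG\}$ maps $X$ onto the Hilbert space of functions on that set, with weights $e(x,y)$. It maps $(\xi_i)$ to a Parseval frame. Hence $\sum_i\langle\xi_i,ah^{-\beta}\xi_i\rangle(y)$ is the trace of multiplication by $ah^{-\beta}$ on this space, which is $\CS_\beta a(y)$. The first claim follows by monotone convergence. The second follows from the lower semicontinuity of the $w_j$.

Let $a\in J_X$. If $\gamma_j(y)\notin B$, then $w_j$ is continuous at $y$. Otherwise $a(\gamma_j(y))=0$, and $w_j$ is bounded. In both cases $w_j\cdot(a\circ\gamma_j)$ is continuous at $y$.
\end{proof}

Given any functions $p_1,\ldots,p_d$ on $K$ and a word $u$ of length $n$, we write
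\[
p_u(y)=\prod_{k=1}^np_{u_k}(\gamma_{u_{k+1}\cdots u_n}(y)),\qquad\text{so that}\qquad p_{uv}(y)=p_u(\gamma_v(y))\,p_v(y).
\]
This defines $w_u$ and $e_u$, and $\CS_\beta^na=\sum_{|u|=n}w_u\cdot(a\circ\gamma_u)$.

\begin{definition}
The \emph{partition functions} are $Z_n(\beta,y)=\CS_\beta^n1(y)$. We put
\[
\uZ_n(\beta)=\min_yZ_n(\beta,y),\qquad \oZ_n(\beta)=\sup_yZ_n(\beta,y),\qquad G(\beta,y)=\sum_{n\geq0}Z_n(\beta,y).
\]
\end{definition}

The minimum exists by lower semicontinuity. Since $Z_{n+k}=\CS_\beta^nZ_k$, the sequence $\uZ_n$ is supermultiplicative and $\oZ_n$ is submultiplicative. For finite $\beta$ we therefore have limits
\[
P(\beta)=\lim_n\tfrac1n\log\uZ_n=\sup_n\tfrac1n\log\uZ_n,\qquad
P^+(\beta)=\lim_n\tfrac1n\log\oZ_n=\inf_n\tfrac1n\log\oZ_n .
\]
The difference quotients of both functions lie in $[-\log\max h,-\log\min h]$, so both are continuous and strictly decreasing to $-\infty$. The number $Z_n(0,y)$ counts the paths of length $n$ in $\CG$ that start at $y$. Two words of length $m$ with disjoint images give $\uZ_m(0)\geq2$, so $P(0)>0$.

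\begin{definition}
We denote by $\beta_c$ the zero of $P$ and by $\beta_c^+$ the zero of $P^+$. Thus $0<\beta_c\le\beta_c^+$. We call $\beta_c$ the \emph{critical inverse temperature}.
\end{definition}

Recall that a function is \emph{Dini-continuous} if its modulus of continuity $\varpi$ satisfies $\int_0^1\varpi(t)t^{-1}dt<\infty$. The following is an elementary part of the Ruelle-Perron-Frobenius theory of \cite{FL}.

\begin{lemma}\label{lem:dist}
Let $p_1,\ldots,p_d$ be strictly positive continuous functions, and let $\CP a=\sum_jp_j\cdot(a\circ\gamma_j)$. There are constants $Q_n$ with $\log Q_n=o(n)$ such that $p_u(y)\le Q_{|u|}p_u(y')$ for all $u,y,y'$.

If the $\log p_j$ are Dini-continuous, we can take $Q_n=Q$ independent of $n$. In that case there is a probability measure $\nu$ with $\CP^*\nu=\lambda\nu$, where $\lambda$ is the spectral radius of $\CP$, and $Q^{-1}\lambda^n\le\CP^n1\le Q\lambda^n$.
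\end{lemma}

\begin{proof}
Let $\varpi$ be the largest of the moduli of continuity of the $\log p_j$, and let $c\in(0,1)$ be a common contraction ratio. Take $\log Q_n=\sum_{i<n}\varpi(c^i\diam K)$. This is bounded in the Dini case. The Schauder-Tychonoff theorem, applied to $\nu\mapsto\CP^*\nu/\CP^*\nu(K)$, gives an eigenmeasure with some eigenvalue $\lambda>0$. The bounds follow from $\lambda^n=\int\CP^n1\,d\nu$, and they show that $\lambda$ is the spectral radius.
\end{proof}

\section{KMS states on Kajiwara-Watatani algebras}\label{sec:KMS}

In this section the $h_j$ are only assumed continuous. Let $K_\beta=\{y:G(\beta,y)<\infty\}$. Since $G=1+\sum_jw_j\cdot(G\circ\gamma_j)$, the set $K_\beta$ contains the orbit of each of its points. So it is either empty or dense. For $y\in K_\beta$ define the probability measure
\[
\tau_y=G(\beta,y)^{-1}\sum_{n\geq0}\CF_\beta^n\delta_y,\qquad\text{which satisfies}\qquad \tau_y-\CF_\beta\tau_y=G(\beta,y)^{-1}\delta_y.
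\]
The description of the states of finite type is essentially that of \cite[Section 3]{IKW}.

\begin{proposition}\label{prop:finite}
Let $\beta\in(0,\infty]$.
\begin{enumerate}[(i)]
\item The map $\mu\mapsto\int\tau_y\,d\mu(y)$ is an affine bijection from the probability measures concentrated on $K_\beta$ onto the KMS states of finite type on $\CT_\Gamma$. The state factors through $\CO_\Gamma$ if and only if $\mu(B)=1$.
\item There are no KMS states if $\beta<\beta_c$.
\item If $\beta>\beta_c^+$, then $K_\beta=K$ and every KMS state is of finite type.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The measure $\sum_n\CF_\beta^n\tau_0$ has mass $\int G\,d\tau_0$. So the states of finite type correspond to the positive measures $\tau_0$ with $\int G\,d\tau_0=1$. Put $\mu=G\tau_0$, and use Theorem~\ref{thm:LN} and Lemma~\ref{lem:ideal}.

(ii) A KMS state satisfies $\uZ_n\le\int Z_n\,d\tau=\CF_\beta^n\tau(K)\le1$ for all $n$. Hence $P(\beta)\le0$.

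(iii) Here $\oZ_n$ decays exponentially. So $G$ is bounded and $\CF_\beta^n\tau(K)\to0$.
\end{proof}

To construct KMS states we approximate the weights from below. For $\omega\in\Sigma_d$, put $\hat e(\omega)=e(\pi\omega,\pi T\omega)$ and $\hat h(\omega)=h(\pi\omega,\pi T\omega)$. We write $\ent(\mu)$ for the entropy of a $T$-invariant probability measure $\mu$.

\begin{lemma}\label{lem:approx}
Let $\beta\in(0,\infty)$ and $\lambda=\exp P(\beta)$. There is a probability measure $\tau$ with $\CF_\beta\tau\le\lambda\tau$ and with equality on $J_X$. Moreover,
\begin{equation}\label{eq:VP}
P(\beta)=\sup_\mu\Big(\ent(\mu)-\int\log\hat e\,d\mu-\beta\int\log\hat h\,d\mu\Big),
\end{equation}
where $\mu$ ranges over the $T$-invariant probability measures on $\Sigma_d$.
\end{lemma}

\begin{proof}
Put $w_j^{(k)}(y)=\inf_z(w_j(z)+k\dist(y,z))$. These functions are Lipschitz and bounded away from zero. They increase to $w_j$ as $k\to\infty$, because $w_j$ is lower semicontinuous. Let $\CP_k$ be the operator with these weights, and let $\nu_k,\lambda_k$ be given by Lemma~\ref{lem:dist}. The sequence $\lambda_k$ is non-decreasing.

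For fixed $k$ we have $Q^{-1}\lambda_k^n\le\min\CP_k^n1\le\uZ_n$, so $\lambda_k\le\lambda$. For fixed $n$, the continuous functions $\CP_k^n1$ increase to $Z_n$, so by compactness their minima tend to $\uZ_n$. Since $\lambda_k^n\geq\min\CP_k^n1$, we get $\lim_k\lambda_k\geq\uZ_n^{1/n}$ for every $n$. Thus $\lambda_k\to\lambda$.

Let $\tau$ be a weak* limit point of $(\nu_k)$ and let $a\in A_+$. For $l\le k$ we have $\nu_k(\CP_la)\le\lambda_k\nu_k(a)$. Letting $k\to\infty$ and then $l\to\infty$ gives $\tau(\CS_\beta a)\le\lambda\tau(a)$. If also $a\in J_X$, then $\CS_\beta a$ is continuous, so $\CP_ka\to\CS_\beta a$ uniformly by Dini's theorem. Then $\nu_k(\CP_ka)=\lambda_k\nu_k(a)$ gives equality in the limit.

Finally, let $\psi_k(\omega)=\log w^{(k)}_{\omega_1}(\pi T\omega)$. Then
\[
\CP_k^n1(\pi\omega)=\sum_{T^n\omega'=\omega}\exp\sum_{i<n}\psi_k(T^i\omega'),
\]
so $\log\lambda_k$ is the topological pressure of the continuous function $\psi_k$ on the full shift. By the variational principle \cite[Theorem 9.10]{Wal}, it equals $\sup_\mu(\ent(\mu)+\int\psi_k\,d\mu)$. Take the supremum over $k$, interchange the suprema and use monotone convergence to obtain \eqref{eq:VP}.
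\end{proof}

\begin{proposition}\label{prop:exist}
There is a KMS state on $\CO_\Gamma$ at $\beta_c$. If $\beta\in(\beta_c,\infty]$, then $K_\beta$ is dense and $\CT_\Gamma$ has a KMS state at $\beta$, while $\CO_\Gamma$ has one if and only if $B\neq\emptyset$.
\end{proposition}

\begin{proof}
The first claim is Lemma~\ref{lem:approx} with $\lambda=1$. The case $\beta=\infty$ follows from Proposition~\ref{prop:finite}. Let $\beta_c<\beta<\infty$. The measure of Lemma~\ref{lem:approx} satisfies $\int G\,d\tau\le\sum_n\lambda^n<\infty$. Hence $K_\beta$ is non-empty, and so dense, and each $\tau_y$ is a KMS state on $\CT_\Gamma$.

Suppose that $b\in B$. Choose $y_k\in K_\beta$ converging to $b$ such that $\tau_{y_k}$ has a weak* limit $\tau$. For $a\in A_+$, lower semicontinuity of $\CS_\beta a$ gives
\[
\tau(\CS_\beta a)\le\liminf_k\tau_{y_k}(\CS_\beta a)\le\tau(a).
\]
For $a\in J_X$ the function $a-\CS_\beta a$ is continuous. Since $G\geq1$ and $a(b)=0$,
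\[
\tau(a-\CS_\beta a)=\lim_k a(y_k)/G(\beta,y_k)=0.
\]
So $\tau$ is a KMS state on $\CO_\Gamma$.

Suppose that $B=\emptyset$. Then the $w_j$ are continuous, so $P=P^+$ by Lemma~\ref{lem:dist}, and $\beta>\beta_c^+$. By Proposition~\ref{prop:finite}, no KMS state factors through $\CO_\Gamma$.
\end{proof}

\section{The phase transition}\label{sec:phase}

\begin{definition}
The phase transition is \emph{standard} if the following two statements hold.
\begin{enumerate}[(i)]
\item At $\beta_c$ there is exactly one KMS state on $\CT_\Gamma$, and it is of infinite type. It is then also the only KMS state on $\CO_\Gamma$ at $\beta_c$.
\item For $\beta\in(\beta_c,\infty]$, all KMS states are of finite type and $K_\beta=K$. The extreme ones are then the $\tau_y$, with $y\in K$ for $\CT_\Gamma$ and $y\in B$ for $\CO_\Gamma$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:standard}
Suppose that $\beta_c=\beta_c^+$, that $K_{\beta_c}=\emptyset$, and that no two probability measures fixed by $\CF_{\beta_c}$ are mutually singular. Then the phase transition is standard.
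\end{lemma}

\begin{proof}
By Propositions~\ref{prop:finite} and~\ref{prop:exist}, only (i) needs proof, and a KMS state at $\beta_c$ exists. Write $\CF=\CF_{\beta_c}$. If a finite positive measure satisfies $\CF\tau\le\tau$, then $\int G\,d(\tau-\CF\tau)\le\tau(K)$. As $G=\infty$ everywhere, $\CF\tau=\tau$.

Let $\tau\neq\tau'$ be KMS states. Since $\CF$ preserves order, $\CF(\tau\wedge\tau')\le\tau\wedge\tau'$, so $\tau\wedge\tau'$ is fixed. Then $\tau-\tau\wedge\tau'$ and $\tau'-\tau\wedge\tau'$ are non-zero, fixed and mutually singular. After normalization, this contradicts the hypothesis.
\end{proof}

From now on the functions $\log h_j$ are Dini-continuous. For $a\in A$, let $\osc_n(a)$ be the largest oscillation of $a$ on a set $\gamma_u(K)$ with $|u|=n$. Note that $\osc_n(a)\to0$.

\subsection{Comparison with a Ruelle operator}

Let $e_j^\circ:K\to\{1,\ldots,d\}$ be continuous functions with $e_j^\circ\le e_j$. Define
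\[
\ell_j(y)=\frac{h_j(\gamma_j(y))^{-\beta}}{e_j^\circ(y)}\geq w_j(y),\qquad \CL_\beta a=\sum_j\ell_j\cdot(a\circ\gamma_j).
\]
The choice $e_j^\circ=1$ gives the Ruelle operator of \cite{dC}. The $e_j^\circ$ are locally constant, so the $\log\ell_j$ are Dini-continuous. As with $P^+$, the logarithm of the spectral radius of $\CL_\beta$ is continuous and strictly decreasing to $-\infty$, and it is at least $P^+(\beta)$. Let $\beta_\CL\geq\beta_c^+$ be its zero.

In this subsection we work at $\beta=\beta_\CL$ and write $\CL=\CL_{\beta_\CL}$. Lemma~\ref{lem:dist} gives a constant $Q$ and a probability measure $\nu$ such that
\begin{equation}\label{eq:L}
\ell_u(y)\le Q\ell_u(y'),\qquad Q^{-1}\le\CL^n1\le Q,\qquad \CL^*\nu=\nu.
\end{equation}

\begin{proposition}\label{prop:ruelle}
The phase transition is standard with $\beta_c=\beta_\CL$ if and only if $G(\beta_\CL,y)=\infty$ for every $y\in K$. In this case the critical KMS state is $\nu$.
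\end{proposition}

\begin{proof}
A point with $G(\beta_\CL,y)<\infty$ gives a KMS state of finite type at $\beta_\CL$, so the condition is necessary.

Suppose that it holds. Proposition~\ref{prop:exist} gives $\beta_\CL\le\beta_c$, so $\beta_c=\beta_c^+=\beta_\CL$. Let $\tau$ be a probability measure fixed by $\CF_{\beta_c}$. Then $\eta=\CL^*\tau-\tau$ is positive, and by \eqref{eq:L},
\[
nQ^{-1}\eta(K)\le\sum_{i<n}\int\CL^i1\,d\eta=\int\CL^n1\,d\tau-1\le Q
\]
for all $n$. So $\CL^*\tau=\tau$.

For $a\in A_+$, \eqref{eq:L} also gives $\CL^na(y)\le Q\big(\CL^na(y')+Q\osc_n(a)\big)$. If $\tau'$ is another fixed probability measure, we integrate against $\tau\times\tau'$ and let $n\to\infty$ to get $\tau\le Q\tau'$. Lemma~\ref{lem:standard} now applies. The critical state is $\nu$ because $\CF_{\beta_c}\nu\le\CL^*\nu=\nu$.
\end{proof}

The series diverges when the coincidences not counted by $e^\circ$ are rare. We say that a word $u$ \emph{meets} a set $E\subseteq K$ if $\gamma_u(K)\cap E\neq\emptyset$. If $u$ meets $E$, so does every prefix of $u$.

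\begin{definition}
A word $p$ is an \emph{$m$-exit} from $E$ if there is a word $v$ of length $m$ such that $pv$ does not meet $E$. A closed set $E$ is \emph{thin} if there are $m\geq1$ and $\delta>0$ such that every sufficiently long word $u$ meeting $E$ has at least $\delta|u|$ prefixes that are $m$-exits from $E$.
\end{definition}

\begin{proposition}\label{prop:thin}
Suppose that for all $i\neq j$ there is a clopen set $C_{ij}^\circ\subseteq C_{ij}$ such that $C_{ij}\setminus C_{ij}^\circ$ is covered by finitely many thin sets. Put $e_j^\circ(y)=1+\#\{i\neq j:y\in C_{ij}^\circ\}$. Then the phase transition is standard and $\beta_c=\beta_\CL$.
\end{proposition}

\begin{proof}
Put $\mathbb P[u]=\int\ell_u\,d\nu$. Since $\sum_j\mathbb P[uj]=\int\CL\ell_u\,d\nu=\mathbb P[u]$, these numbers are the masses of the cylinders for a probability measure $\mathbb P$ on $\Sigma_d$. By \eqref{eq:L}, we have $\ell_u\le Q\,\mathbb P[u]$ and $\mathbb P[uj]\geq\eta\,\mathbb P[u]$, where $\eta=Q^{-1}\min_{j,y}\ell_j(y)$.

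Let $E$ be thin, with constants $m$ and $\delta$. Let $t_1(\omega)$ be the first $t$ for which $\omega|_t$ is an $m$-exit, and let $t_{i+1}(\omega)$ be the first such $t\geq t_i(\omega)+m$. These are stopping times. Given $\omega|_{t_i}$, the word $\omega|_{t_i+m}$ fails to meet $E$ with probability at least $\eta^m$. By induction,
\[
\mathbb P\big(t_i<\infty\text{ and }\omega|_{t_i+m}\text{ meets }E\big)\le(1-\eta^m)^i.
\]
Every exit time lies in one of the intervals $[t_i,t_i+m)$. So if $n$ is large and $\omega|_n$ meets $E$, then $t_i+m\le t_{i+1}\le n$ for $i=\lceil\delta n/m\rceil-1$. Hence the probability that $\omega|_n$ meets $E$ decays exponentially.

Now let $E$ be the union of all the thin sets in the statement. Then $e_j=e_j^\circ$ outside $E$, and the numbers $\epsilon_k=\mathbb P(\omega|_k\text{ meets }E)$ are summable. Choose $N$ with $Q^2\sum_{k\geq N}\epsilon_k\le(2Q)^{-1}$. The words $u$ of length $n$ that have a suffix of length at least $N$ meeting $E$ contribute to $\CL^n1(y)$ at most
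\[
\sum_{k=N}^n\ \sum_{|v|=k,\ v\text{ meets }E}\ell_v(y)\,\CL^{n-k}1(\gamma_v(y))\le Q^2\sum_{k\geq N}\epsilon_k\le(2Q)^{-1}.
\]
For every other word, $w_u(y)$ and $\ell_u(y)$ differ in at most $N$ factors, so $w_u(y)\geq d^{-N}\ell_u(y)$. Therefore $Z_n(\beta_\CL,y)\geq d^{-N}(2Q)^{-1}$ for all $n$ and $y$, and Proposition~\ref{prop:ruelle} applies.
\end{proof}

\begin{lemma}\label{lem:point}
If the $\gamma_j$ are injective, then every one-point set is thin.
\end{lemma}

\begin{proof}
Take words $v,v'$ of the same length $m$ with disjoint images. For any word $p$, the sets $\gamma_{pv}(K)$ and $\gamma_{pv'}(K)$ are disjoint. One of them misses the point, so $p$ is an $m$-exit.
\end{proof}

\begin{lemma}\label{lem:analytic}
Suppose that $\Gamma$ is analytic, and let $f$ be holomorphic near $K$. Then $\{y\in K:f(y)=0\}$ is the union of a clopen subset of $K$ and a thin set.
\end{lemma}

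\begin{proof}
Choose $s>0$ and $\kappa\in(0,1)$ such that $f$ and the $\gamma_j$ are bounded and holomorphic on $W=\{z:\dist(z,K)<s\}$, and the derivatives of the $\gamma_j$ have norm at most $\kappa$ there. Then $\gamma_j(W)\subseteq W'=\{z:\dist(z,K)<\kappa s\}$. For a function $g$ on $K$, let $\|g\|_W$ be the infimum of $\sup_W|F|$ over all holomorphic extensions $F$ of $g$ to $W$. Define $\|g\|_{W'}$ in the same way. Then
\begin{equation}\label{eq:norms}
\|g\circ\gamma_j\|_{W'}\le\|g\circ\gamma_j\|_W\le\|g\|_{W'}.
\end{equation}

\emph{Step 1: jets modulo functions vanishing on $K$.} Let $\CI$ be the set of bounded holomorphic functions on $W'$ that vanish on $K$. It is stable under multiplication by polynomials and under composition with each $\gamma_j$. Fix $k\geq0$. Let $\jet_x^kF$ be the Taylor polynomial of order $k$ of $z\mapsto F(x+z)$ at $0$, and let $\CI_x^k=\jet_x^k(\CI)$. For $x\in K$ we have
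\[
\jet_x^k(F\circ\gamma_j)=A_j(x)\jet^k_{\gamma_j(x)}F,
\]
where $A_j(x)$ is a linear map that depends continuously on $x$. It is invertible because the derivative of $\gamma_j$ at $x$ is.

Since $A_j(x)\CI^k_{\gamma_j(x)}\subseteq\CI_x^k$, we get $\dim\CI_x^k\geq\dim\CI^k_{\gamma_u(x)}$ for all words $u$. The set of $x\in K$ where this dimension is maximal is open, because linear independence of finitely many jets persists at nearby points. It therefore contains some $\gamma_u(K)$, and so the dimension is constant on $K$. It follows that $\CI_x^k$ depends continuously on $x$, and that $A_j(x)\CI^k_{\gamma_j(x)}=\CI_x^k$.

Fix a norm on the polynomials of degree at most $k$. For $F$ bounded and holomorphic on $W'$, put $\Delta_k(F,x)=\dist(\jet_x^kF,\CI_x^k)$. This is continuous in $x$ and depends only on $F|_K$. By the uniform bound on $A_j(x)^{-1}$ and by Cauchy's estimates, there are $\alpha_k\in(0,1)$ and $c_k>0$ such that
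\begin{equation}\label{eq:jets}
\Delta_k(F\circ\gamma_j,x)\geq\alpha_k\Delta_k(F,\gamma_j(x)),\qquad \|F|_K\|_{W'}\geq c_k\Delta_k(F,x).
\end{equation}

\emph{Step 2: the clopen part.} Let $K^0=\{x\in K:\Delta_k(f,x)=0\text{ for all }k\}$. This set is closed, and $f$ vanishes on it. Let $x\in K^0$. The ring of holomorphic germs at $x$ is a Noetherian local ring, and the germ of $f$ lies in the ideal generated by $\CI$ modulo every power of the maximal ideal. By Krull's intersection theorem, $f=\sum_ia_ig_i$ near $x$, a finite sum with $g_i\in\CI$ and $a_i$ holomorphic. Replacing the $a_i$ by their Taylor polynomials at a nearby point $x'\in K$ shows that $x'\in K^0$. So $K^0$ is clopen.

The open sets $\{x:\Delta_k(f,x)>0\}$ increase with $k$ and cover the compact set $K\setminus K^0$. Hence, for one value of $k$, the function $\Delta_k(f,\cdot)$ is bounded away from zero on $K\setminus K^0$. Let $E=\{y\in K\setminus K^0:f(y)=0\}$ and $\alpha=\alpha_k$, and put $\rho(u)=\|f\circ\gamma_u\|_{W'}$. By \eqref{eq:jets}, there is $c>0$ such that
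\begin{equation}\label{eq:lower}
\rho(u)\geq c\,\alpha^{|u|}\qquad\text{whenever $u$ meets $E$.}
\end{equation}

\emph{Step 3: $E$ is thin.} Let $\mathcal N$ be the set of functions $g$ on $K$ with $\|g\|_{W'}=1$ and $\|g\|_W\le\alpha^{-3}$. We claim that $\inf_{g\in\mathcal N}\max_K|g|>0$. Otherwise there are $g_i\in\mathcal N$ tending to zero uniformly on $K$, with extensions $F_i$ bounded by $2\alpha^{-3}$ on $W$. By Montel's theorem, a subsequence converges uniformly on $W'$ to some $F\in\CI$. Along it, $1=\|g_i\|_{W'}\le\sup_{W'}|F_i-F|\to0$, which is absurd.

By Cauchy's estimates, $\mathcal N$ is also equicontinuous. So there is $m$ such that each $g\in\mathcal N$ has no zero on some $\gamma_v(K)$ with $|v|=m$. Indeed, for $m$ large it suffices that $\gamma_v(K)$ contain a point where $|g|$ is maximal.

Let $u$ be a word of length $n$ meeting $E$. By \eqref{eq:norms}, $\rho(u|_t)$ is non-increasing in $t$. By \eqref{eq:lower}, the inequality $\rho(u|_t)<\alpha^3\rho(u|_{t-1})$ holds for at most $n/3+O(1)$ values of $t\in\{1,\ldots,n\}$. For every other $t$, put $p=u|_t$. Then \eqref{eq:norms} shows that $(f\circ\gamma_p)/\rho(p)\in\mathcal N$. So $f$ has no zero on some $\gamma_{pv}(K)$ with $|v|=m$, and $p$ is an $m$-exit from $E$. For large $n$ this gives at least $n/2$ exits.
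\end{proof}

\subsection{Large overlaps}

If the branch index cannot be approximated as in Proposition~\ref{prop:thin}, we work with $\CS_\beta$ directly.

\begin{definition}
A word $v$ is \emph{singular} if some $e_j$ is not constant on $\gamma_v(K)$. At $\beta=\beta_c^+$ we put
\[
\theta_n=\sup_{y\in K}\ \sum_{|v|=n,\ v\text{ singular}}w_v(y).
\]
\end{definition}

In this subsection $\beta=\beta_c^+$. Since $P(\beta)\le P^+(\beta)=0$, we have
\begin{equation}\label{eq:one}
\uZ_n\le1\le\oZ_n\qquad\text{for all }n.
\end{equation}
Lemma~\ref{lem:dist}, applied to $p_j=(h_j\circ\gamma_j)^{-\beta}$, gives $Q\geq1$ such that
\begin{equation}\label{eq:we}
w_u(y)e_u(y)\le Q\,w_u(y')e_u(y')\qquad\text{for all }u,y,y'.
\end{equation}

\begin{proposition}\label{prop:summable}
If $\sum_n\theta_n<\infty$, then the phase transition is standard.
\end{proposition}

\begin{proof}
Let $N\geq1$ and $|u|=n$. Suppose that no suffix of $u$ of length at least $N$ is singular. Then all but at most $N$ factors of $e_u$ are constant on $K$, so $w_u(y)\le Qd^Nw_u(y')$ by \eqref{eq:we}. Every other word of length $n$ has the form $pv$, with $v$ singular and $N\le|v|\le n$. These words contribute at most $\sum_{k=N}^n\theta_k\oZ_{n-k}$ to $Z_n(y)$. Put $\epsilon_N=\sum_{k\geq N}\theta_k$. For $a\in A_+$, $n\geq1$ and all $y,y'$, we obtain
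\begin{equation}\label{eq:key}
\CS_\beta^na(y)\le Qd^N\big(\CS_\beta^na(y')+\osc_n(a)\oZ_n\big)+\epsilon_N\|a\|\max_{k<n}\oZ_k.
\end{equation}
Taking $a=1$ gives
\[
\oZ_n\le Qd^N\uZ_n+\epsilon_N\max_{k<n}\oZ_k.
\]
First choose $N_0$ with $\epsilon_{N_0}\le1/2$. By \eqref{eq:one} and induction, $\oZ_n\le L:=2Qd^{N_0}$ for all $n$. Next choose $N$ with $\epsilon_NL\le1/2$. Then $1\le\oZ_n\le Qd^N\uZ_n+1/2$, so $\uZ_n$ is bounded away from zero. Hence $\beta_c=\beta_c^+$ and $K_{\beta_c}=\emptyset$.

Let $\tau,\tau'$ be probability measures fixed by $\CF_{\beta_c}$. Integrate \eqref{eq:key} against $\tau\times\tau'$ and let $n\to\infty$. This gives $\tau(a)\le Qd^N\tau'(a)+\|a\|/2$ for all $a\in A_+$. If $\tau$ and $\tau'$ were mutually singular, we could choose $0\le a\le1$ with $\tau(a)$ arbitrarily close to $1$ and $\tau'(a)$ arbitrarily close to $0$, a contradiction. Lemma~\ref{lem:standard} applies.
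\end{proof}

\begin{lemma}\label{lem:markov}
If the family $\mathcal C$ of all sets $\gamma_u^{-1}(C_{ij})$ is finite, then $\sum_n\theta_n<\infty$.
\end{lemma}

\begin{proof}
For $z\in K$, let $U_z$ be the complement of the union of the members of $\mathcal C$ that do not contain $z$. It is an open neighbourhood of $z$, and only finitely many different sets $U_z$ occur. For $x\in U_z$ we have $e_p(x)\le e_p(z)$ for all words $p$.

Let $z_0$ lie in the least possible number of members of $\mathcal C$. Then all points of $U_{z_0}$ lie in exactly the same members. Choose a non-empty word $s$ with $\gamma_s(K)\subseteq U_{z_0}$. No word that contains $s$ as a block of consecutive letters is singular.

For each $z$, choose a word $t_z$ with $\gamma_{t_z}(K)\subseteq U_z$. By adding letters on the right, we may assume that all $t_z$ have the same length $m$ and end with $s$. By \eqref{eq:we}, there is a constant $R$ such that
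\begin{equation}\label{eq:dom}
w_p(z)\le Q\,w_p(\gamma_{t_z}(x))\le R\,w_{pt_z}(x)\qquad\text{for all }p,z,x.
\end{equation}
Summing over $|p|=n$ gives $\oZ_n\le R\uZ_{n+m}$. With \eqref{eq:one}, it follows that $\oZ_n\le R$ and $c:=\inf_n\uZ_n>0$.

For each $n$, choose $z_n$ at which the sum defining $\theta_n$ is at least $\theta_n/2$. Fix $N\geq m$, and consider the words $p\,t_{z_n}q$ of length $N$ with $p$ singular and $|p|=n\le N-m$. In such a word, the first occurrence of $s$ ends at one of the positions $n+1,\ldots,n+m$. So a given word arises from at most $m$ values of $n$. By \eqref{eq:dom}, for any $x$,
\[
mR\geq mZ_N(x)\geq\sum_{n\le N-m}\sum_{p,q}w_{pt_{z_n}}(\gamma_q(x))\,w_q(x)\geq\frac{c}{2R}\sum_{n\le N-m}\theta_n.
\]
Let $N\to\infty$.
\end{proof}

\subsection{The main theorem and examples}

We now collect the results.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a contractive iterated function system whose attractor $K$ has more than one point. Let $H$ be a compatible family of continuous functions $h_j>1$, let $\sigma$ be the generalized gauge action given by $H$, and let $\beta\in(0,\infty]$.
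\begin{enumerate}[(i)]
\item The algebra $\CT_\Gamma$ has a $(\sigma,\beta)$-KMS state if and only if $\beta\geq\beta_c$. The algebra $\CO_\Gamma$ has one if and only if $\beta=\beta_c$, or $\beta>\beta_c$ and $B\neq\emptyset$. Moreover,
\[
\beta_c=\sup_\mu\frac{\ent(\mu)-\int\log\hat e\,d\mu}{\int\log\hat h\,d\mu},
\]
where $\mu$ ranges over the shift-invariant probability measures on $\Sigma_d$.
\item The extreme KMS states of finite type are parametrized by $K_\beta$ for $\CT_\Gamma$ and by $K_\beta\cap B$ for $\CO_\Gamma$. If $\beta>\beta_c^+$, then $K_\beta=K$ and there are no other extreme KMS states.
\end{enumerate}
Suppose in addition that the $\log h_j$ are Dini-continuous.
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item The phase transition is standard in each of the following cases:
\begin{enumerate}[(a)]
\item $\Gamma$ satisfies the escape condition;
\item the maps are injective and $\Gamma$ satisfies the finite branch condition;
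\item $\Gamma$ is analytic;
\item $\Gamma$ has a finite Markov partition;
\item $\sum_n\theta_n<\infty$.
\end{enumerate}
\item Let $\CL_\beta a=\sum_j(h_j^{-\beta}a)\circ\gamma_j$, and let $\beta_\CL$ be the value at which its spectral radius is one. The phase transition is standard with $\beta_c=\beta_\CL$ if and only if $G(\beta_\CL,y)=\infty$ for all $y\in K$. The critical state is then the eigenmeasure of $\CL_{\beta_\CL}$. This happens in cases (a) and (b), and in case (c) if $C$ has empty interior.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (ii) follow from Propositions~\ref{prop:finite} and~\ref{prop:exist}. For the formula, note that by \eqref{eq:VP} we have $P(\beta)\le0$ if and only if every one of the quotients is at most $\beta$. The equivalence in (iv) is Proposition~\ref{prop:ruelle} with $e_j^\circ=1$.

In case (a), take $e_j^\circ=1$. If $O(y)\cap C=\emptyset$, then $Z_n(\beta_\CL,y)=\CL^n1(y)\geq Q^{-1}$, so $y\notin K_{\beta_\CL}$. Every orbit contains such a point, and $K_{\beta_\CL}$ contains the orbits of its points. Hence $K_{\beta_\CL}=\emptyset$.

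Case (b) follows from Lemma~\ref{lem:point} and Proposition~\ref{prop:thin}, with $C_{ij}^\circ=\emptyset$.

In case (c), apply Lemma~\ref{lem:analytic} to each coordinate of $\gamma_i-\gamma_j$, and let $C_{ij}^\circ$ be the intersection of the resulting clopen sets. The rest of $C_{ij}$ is covered by the resulting thin sets, so Proposition~\ref{prop:thin} applies. If $C$ has empty interior, then all $C_{ij}^\circ$ are empty and $e_j^\circ=1$.

Cases (d) and (e) follow from Lemma~\ref{lem:markov} and Proposition~\ref{prop:summable}.
\end{proof}

\begin{example}[Self-affine sets]
Let the $\gamma_j$ be invertible affine contractions of $\rn^r$ that are pairwise distinct on $K$. Each $\gamma_u$ maps the affine hull of $K$ onto itself, so two maps that agree on some $\gamma_u(K)$ agree on $K$. Hence $C$ has empty interior. By Theorem~\ref{thm:main}(iv), the conclusion of the main theorem of \cite{dC} holds for every compatible Dini-continuous potential, with no separation, finiteness or escape condition. For the gauge action, $\beta_c=\log d$.
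\end{example}

\begin{example}[Overlaps along intervals]\label{ex:interval}
On $K=[0,1]$, let $\gamma_j(y)=(y+j-1)/3$ for $j=1,2,3$. Let $\gamma_4$ be any injective contraction of $K$ such that each $C_{j4}$ has finitely many components. Consider the gauge action. Every point has at least three distinct images, so $\beta_c^+\geq\log3$.

Every singular word meets the finite set $E$ of boundary points of the $C_{ij}$. A sufficiently small one-sided neighbourhood of a point lies in at most two of the intervals $\gamma_j(K)$, and it pulls back to a one-sided neighbourhood. So a point lies in at most $2\cdot2^n$ of the intervals $\gamma_v(K)$ with $|v|=n$. Thus $\theta_n\le2|E|(2/3)^n$, and the phase transition is standard.

If $C_{14}=[0,\alpha]$ with $\alpha\in(0,1)$ irrational, then the escape condition fails. There is no finite Markov partition either, since the sets $\gamma_u^{-1}(C_{14})$ include the intervals $[0,3^n\alpha\bmod1]$ for all $n$.
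\end{example}

The two counterexamples come from one construction. Identify the middle-third Cantor set $\Omega$ with $\{0,1\}^{\nn}$, so that $g_a(s)=(s+2a)/3$ prepends the letter $a\in\{0,1\}$. Let $M\geq2$ be an integer. Let $U\subseteq\Omega$ be relatively open, with boundary $\partial U\subseteq\{0^\infty,1^\infty\}$ in $\Omega$. Choose a non-negative $f\in C_c^\infty(\rn)$ with $\{f>0\}\cap\Omega=U$ and $|f'|\le1/M$, and put
\[
\gamma_{a,k}(s,t)=\big(g_a(s),\ t/3+kf(g_a(s))\big),\qquad a\in\{0,1\},\quad 1\le k\le M.
\]
These are bi-Lipschitz $C^\infty$ diffeomorphisms of $\rn^2$ that contract by a factor $2/3$. Their attractor $K$ projects onto $\Omega$.

\begin{lemma}\label{lem:model}
The branch set consists of exactly one point over each point of $\partial U$. For the gauge action and $y\in K$ lying over $\omega\in\Omega$,
\[
Z_n(\beta,y)=\exp(-n\beta)\sum_{u\in\{0,1\}^n}M^{\,n(u,\omega)},
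\]
where $n(u,\omega)$ is the number of non-empty suffixes $v$ of $u$ with $v\omega\in U$.
\end{lemma}

\begin{proof}
The $M$ points $\gamma_{a,k}(y)$ lie over $a\omega$. They are distinct if $a\omega\in U$, and they coincide otherwise. This gives the formula. It also shows that $e(x,y)=1$ if $x$ lies over $U$, and $e(x,y)=M$ otherwise. So $B$ lies over $\partial U$.

Let $a^\infty\in\partial U$. Then $f(a^\infty)=0$, so the fibre $\Phi\subseteq\rn$ of $K$ over $a^\infty$ satisfies $\Phi=\Phi/3$. Hence it is a single point, which gives a point $b\in K$. Take $(x_n,y_n)\in\CG$ with $x_n$ lying over points of $U$ that converge to $a^\infty$. By compactness $(x_n,y_n)\to(b,b)$. Since $e(x_n,y_n)=1$ and $e(b,b)=M$, we have $b\in B$.
\end{proof}

An \emph{intrinsic Hutchinson measure} with eigenvalue $\lambda$ is a probability measure $\tau$ such that $\int\sum_{x:(x,y)\in\CG}a(x)\,d\tau(y)=\lambda\int a\,d\tau$ for all $a\in A$ \cite{MMS}. Necessarily $\lambda>1$, because $P(0)>0$. So such a measure is the same thing as a KMS state of infinite type for the gauge action at $\beta=\log\lambda$.

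\begin{example}[Two critical states and no intrinsic Hutchinson measure]\label{ex:none}
Let $M=4$. Let $U$ be the set of sequences whose initial constant block has a finite length that is not one of $1,2,4,8,\ldots$. Then $\partial U=\{0^\infty,1^\infty\}$, so $B$ has two points.

Take $\beta=\log4$. Prepending a letter has weight $1$ if the result is in $U$, and weight $1/4$ otherwise. Thus a new constant block of length $n\geq1$, placed before the opposite letter, has weight $r_n=4^{-1-\lfloor\log_2n\rfloor}$. We have
\[
\sum_{n\geq1}r_n=\sum_{i\geq0}2^i4^{-1-i}=\frac12,\qquad r_n\geq\frac1{4n^2}.
\]
Let $R_k$ be the total weight of all sequences of new blocks of total length $k$, with $R_0=1$. Then $\sum_kR_k=\sum_{i\geq0}2^{-i}=2$.

A word prepended to $\omega$ first lengthens the initial block of $\omega$ by some $j\geq0$ letters, and then adds new blocks. The first stage has weight $s_j=r_{l+j}/r_l$ if the initial block has finite length $l$, and $s_j=4^{-j}$ if it is infinite. In both cases $s_j\le1$ and $\sum_js_j<\infty$. Since $Z_n(\log4,y)=\sum_{j\le n}s_jR_{n-j}$, we obtain, for every $y$ and $n\geq1$,
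\[
\frac1{4n^2}\le Z_n(\log4,y)\le2,\qquad G(\log4,y)=2\sum_js_j<\infty.
\]
Therefore $\beta_c=\beta_c^+=\log4$ and $K_{\beta_c}=K$. A KMS state of infinite type could only occur at $\beta_c$. It would satisfy $1=\int Z_n\,d\tau$, but these integrals tend to zero by dominated convergence.

So there is no intrinsic Hutchinson measure. At the critical inverse temperature, $\CO_\Gamma$ has exactly two extreme KMS states, and those of $\CT_\Gamma$ are parametrized by $K$. Since $\theta_n\le2$, the example also shows that summability cannot be replaced by boundedness in Theorem~\ref{thm:main}(iii)(e).
\end{example}

\begin{example}[States of infinite type on an interval]\label{ex:many}
Let $M=5$, and let $U$ be the set of sequences that begin with $0^j10^{2j}$ for some $j\geq1$. Then $\partial U=\{0^\infty\}$, so $B=\{b\}$ is a single point. (The five maps $\gamma_{1,k}$ agree on $K$. Deleting four of them changes neither $\CS_\beta$ nor $B$.)

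Let $|u|=n$. If $v$ is a suffix of $u$ and $v1^\infty$ begins with $0^j10^{2j}$, then the part $0^{2j}$ is the beginning of a maximal block of zeros of $u$. This block and $j$ determine $v$. A block of length $l$ accounts for at most $l/2$ suffixes, so $n(u,1^\infty)\le n/2$. Hence $\uZ_n(\beta)\le(2\sqrt5)^n\exp(-n\beta)$, and
\[
\beta_c\le\log(2\sqrt5)<\log5.
\]
On the other hand, $0^j10^\infty\in U$ for all $j\geq1$. The word $u=0^{n-1}1$ therefore gives $Z_n(\beta,b)\geq5^{n-1}\exp(-n\beta)$. So $b\notin K_\beta$ for $\beta\le\log5$.

By Theorem~\ref{thm:main}(i) and (ii), $\CO_\Gamma$ has a KMS state at every $\beta\in[\beta_c,\log5]$, and all these states are of infinite type. In particular, there is an intrinsic Hutchinson measure for every eigenvalue in $[2\sqrt5,5]$. The parametrization of the KMS states by the branch set fails on the whole interval $(\beta_c,\log5]$.
\end{example}

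\end{document}
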